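\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation and sieve estimates}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ab}{\mathrm{ab}}
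\newcommand{\Nloc}{N_{\mathrm{loc}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Fibrations with many non-split fibres]{The density of soluble fibres for fibrations with arbitrarily many non-split fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish the order of magnitude predicted by Loughran and Smeets in two settings with no bound on the number of non-linear non-split divisors. For norm form bundles over a hypersurface, the dimension we require depends on the logarithmic exponent $\Delta$ and not on the number of divisors. Over the projective line we allow any number of quadratic points, and of suitable cubic points, when $\Delta<1/2$. This gives new cases of the Hasse principle and weak approximation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Serre~\cite{Serre} asked how often a member of a family of conics has a rational point. Loughran and Smeets~\cite{LS} extended the question to any dominant morphism $\phi:X\to B$ of smooth projective varieties over $\Q$ with geometrically integral generic fibre. For a codimension one point $D$ of $B$, let $\Gamma_D$ be the finite group of permutations that Galois induces on the geometric components of multiplicity one of the fibre over $D$. Let $C_D\subset\Gamma_D$ consist of the elements that fix no such component, and put
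\[
\kappa_D:=\frac{\#C_D}{\#\Gamma_D},\qquad \Delta(\phi):=\sum_{D}\kappa_D .
\]
The fibre over $D$ is \emph{pseudo-split} when $\kappa_D=0$. Write $\Nloc(\phi,t)$ for the number of $b\in B(\Q)$ of naive height at most $t$ whose fibre is everywhere locally soluble. For $B=\P^n$ it is shown in~\cite[Th.1.2]{LS} that
\begin{equation}\label{eq:LS}
\Nloc(\phi,t)\ll t^{n+1}(\log t)^{-\Delta(\phi)},
\end{equation}
and~\cite[Conj.1.6]{LS} predicts that this is sharp under mild hypotheses. Other bases, and the leading constant, are the subject of a conjecture of Loughran--Rome--Sofos~\cite{LRS}.

Leaving aside bases with a large group action, as in~\cite{Lou,LTT,GGSW,MSSW}, matching lower bounds have mainly been found in three situations:
\begin{itemize}
\item the non-split locus has very small degree (Hooley~\cite{Hooley}, Sofos~\cite{Sofos});
\item the base is $\P^1$ and all non-split fibres lie over rational points (Loughran--Matthiesen~\cite{LM});
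\item the number of variables is large compared with the degree of the \emph{whole} non-split locus (Sofos--Visse-Martindale~\cite{SV}, Destagnol--Lyczak--Sofos~\cite{DLS}, Sofos~\cite{Sofos26}).
\end{itemize}
None of these allows an unbounded number of non-linear divisors on a fixed base. The purpose of this article is to show that an unbounded number can be handled, provided that $\Delta(\phi)$ stays bounded.

\subsection{The result over a hypersurface}
Let $f_0,f_1,\dots,f_r\in\Z[x_1,\dots,x_n]$ be forms of degree $d\geq2$, and let $B\subset\P^{n-1}$ be given by $f_0=0$. We assume that the forms are in general position: for each $I\subset\{1,\dots,r\}$, the gradients of $f_0$ and the $f_i$, $i\in I$, are linearly independent at every common zero in $\P^{n-1}(\mathbb{C})$. Generic forms have this property, however large $r$ is.

Let $K_1,\dots,K_s$ be number fields and let $I_1,\dots,I_s\subset\{1,\dots,r\}$ satisfy $[K_j:\Q]\mid d\,\#I_j$. We consider the fibration $\phi$ given, over the locus $f_1\cdots f_r\neq0$ in $B$, by
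\begin{equation}\label{eq:family}
\mathrm{N}_{K_j/\Q}(\mathbf{z}_j)=\prod_{i\in I_j}f_i(\x),\qquad 1\leq j\leq s,
\end{equation}
and we let $\Nloc(\phi,t)$ count points of this locus. The family studied in~\cite{SV} is the case $r=s=1$, $K_1=\Q(\sqrt{-1})$.

Call a prime $p$ \emph{bad} for $K$ if it is unramified and the residue degrees above $p$ have a common factor greater than $1$. At a bad prime no element of valuation $1$ is a local norm. At any other unramified prime every element of $\Q_p^\times$ is a local norm. Let $\cP_i$ be the set of primes that are bad for some $K_j$ with $i\in I_j$. Let $\kappa_i<1$ be its density, and put
\[
\Delta:=\kappa_1+\dots+\kappa_r,\qquad \Delta_0:=\max\{1,\Delta\}.
\]

\begin{theorem}\label{thm:1}
There is an absolute constant $C$ with the following property. Assume that
\begin{equation}\label{eq:n}
n\geq C\,2^d d^3\,(\Delta_0\log 2\Delta_0)^2,
\end{equation}
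and that \eqref{eq:family} is everywhere locally soluble for some point of $B(\Q)$ with $f_1\cdots f_r\neq0$. Then for all large $t$ we have
\[
\Nloc(\phi,t)\asymp\frac{t^{n-d}}{(\log t)^{\Delta}}.
\]
\end{theorem}

The point is that \eqref{eq:n} does not involve $r$. When $r>n$ the forms are algebraically dependent, so they cannot be treated as one system by the circle method. We apply Birch's method~\cite{Birch} to only $O(\Delta_0\log n)$ of them at a time, and sieve the others by small primes. This shows that the occurrences of large bad primes in the different $f_i(\x)$ are almost independent in small groups. Truncated inclusion--exclusion, as in Brun's pure sieve, then removes them all.

\subsection{The results over the projective line}
Over $\P^1$ we can treat arbitrary fibres. For a closed point $D$, let $\kappa_D^{\ab}$ be the proportion of the abelianisation $\Gamma_D^{\ab}$ that is covered by the image of $C_D$.

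\begin{theorem}\label{thm:2}
For each $0<\kappa_0<1/2$ there is $c(\kappa_0)>0$ with the following property. Let $\phi:X\to\P^1$ be a fibration as above with $\Delta(\phi)\leq\kappa_0$. Assume that the fibres over closed points of degree at least $4$ are pseudo-split, and that
\begin{equation}\label{eq:cubic}
\sum_{\deg D=3}\kappa_D^{\ab}\leq c(\kappa_0).
\end{equation}
\begin{enumerate}
\item If $X$ is everywhere locally soluble, then $\Nloc(\phi,t)\asymp t^2(\log t)^{-\Delta(\phi)}$ for all large $t$.
\item If the smooth fibres over the complement of a thin subset of $\P^1(\Q)$ satisfy the Hasse principle and weak approximation, then so does $X$.
\end{enumerate}
\end{theorem}

In particular, the Loughran--Smeets conjecture holds whenever $\Delta(\phi)<1/2$ and the non-split fibres lie over points of degree at most $2$, whatever their number.

\begin{corollary}\label{cor}
Let $G\in\Q[T]$ be non-zero with $r$ distinct irreducible factors, and let $K$ be a number field of degree $m$. The variety
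\begin{equation}\label{eq:norm}
\mathrm{N}_{K/\Q}(\mathbf z)=G(T)\neq0
\end{equation}
satisfies the Hasse principle and weak approximation in each of the following cases.
\begin{enumerate}
\item The factors of $G$ have degree at most $2$, the Galois closure of $K$ has group $S_m$, and $m$ is sufficiently large in terms of $r$. For prime $m$ it suffices that $m>4(r+1)$.
\item The factors of $G$ have degree at most $3$, and $K=\Q(a^{1/m})$ with $a\in\Q^\times$ and $m\geq C'(r+1)$ prime. Here $C'$ is an absolute constant.
\end{enumerate}
\end{corollary}

Colliot-Th\'el\`ene's conjecture predicts that the Brauer--Manin obstruction controls rational points on smooth proper models of \eqref{eq:norm}. For arbitrary $K$ this is known when $G$ splits over $\Q$ (Browning--Matthiesen~\cite{BM}) and when $G$ is an irreducible quadratic (Browning--Heath-Brown~\cite{BHB}, Derenthal--Smeets--Wei~\cite{DSW}). Irving~\cite{Irving} treated one irreducible cubic for certain fields, including $\Q(2^{1/m})$. General fibrations are studied by Harpaz--Wittenberg~\cite{HW}, and Achenjang--Woo~\cite{AW} have recently combined linear forms with one quadratic form.

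Irving's paper is the closest ancestor of Theorem~\ref{thm:2}. Both the use of a sieve of small dimension and the control of one large prime factor by a congruence come from it. We need in addition to sift almost up to the number of points being counted, with several factors of different degrees present.

\begin{remark}
The general conjecture remains open, and we obtain orders of magnitude rather than asymptotics. Each non-split divisor of a conic bundle contributes $1/2$ to $\Delta$, so our results give nothing new for conic bundles.
\end{remark}

\subsection{The power of the logarithm}
The exponent in Theorem~\ref{thm:1} is the predicted one. Indeed, by~\cite[Th.2.8]{LS} and the Lang--Weil estimates, $\kappa_D$ measures how often a point that meets $D$ transversally modulo $p$ has a fibre without a $\Q_p$-point. For the geometrically integral divisor $f_0=f_i=0$, this happens exactly when $p\in\cP_i$, apart from finitely many primes.

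For an example, let $K$ have prime degree $r$ and Galois group $S_r$, and consider
\[
\mathrm{N}_{K/\Q}(\mathbf z)=f_1(\x)\cdots f_r(\x).
\]
The bad primes are the inert ones, so $\kappa_i=1/r$ and $\Delta=1$. The Hasse norm principle holds for $K$. Hence, if one fibre has a rational point, the number of such fibres has order $t^{n-d}/\log t$. This needs only $n\gg2^dd^3$, while the non-split locus is cut out by a form of arbitrarily large degree $rd$.

\begin{notation}
We write $\e(u)=\exp(2\pi iu)$. Implied constants may depend on the fixed data unless they are called absolute. We often use Chebotarev's theorem in the form $\sum_{p<y}\rho(p)/p=\kappa\log\log y+\mathrm{const}+O(1/\log y)$, where $\rho(p)$ is a function of Frobenius with mean $\kappa$.

Let $(a_N)$ be finitely supported non-negative weights, and fix a set of sifting primes. Suppose that $\sum_{q\mid N}a_N=Yg(q)+r_q$ for square-free products $q$ of these primes, where $g$ is multiplicative and $0\leq g(p)<1$. Let $S(z)$ be the sum of the $a_N$ over $N$ divisible by no sifting prime below $z$, and let $V_g(z)=\prod_{p<z}(1-g(p))$.

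If $V_g(u)/V_g(v)\leq2(\log v/\log u)^\kappa$ for $2\leq u\leq v$, and $s\geq9\kappa+1$, then the fundamental lemma~\cite[Th.6.9]{FI} gives
\begin{equation}\label{eq:FL}
|S(z)-YV_g(z)|\leq2^{10}e^{9\kappa-s}\,YV_g(z)+\sum_{q<z^s}|r_q|.
\end{equation}
Suppose instead that $V_g(u)/V_g(v)\leq(\log v/\log u)^\kappa(1+O(1/\log u))$ with $0<\kappa<1/2$. In this range Rosser's sieve has sifting limit $1$, and its lower bound function is positive at $1$; see~\cite{Iwaniec} and~\cite[Th.11.13]{FI}. Thus there is $c_1(\kappa)>0$, depending only on $\kappa$, such that for $z\leq Q\leq z^2$ and $z\to\infty$,
\begin{equation}\label{eq:Rosser}
S(z)\geq(c_1(\kappa)-o(1))\,YV_g(z)-\sum_{q<Q}|r_q|.
\end{equation}
\end{notation}

\section{Using the circle method on few forms at a time}\label{s:circle}

Throughout \S\S\ref{s:circle}--\ref{s:proof1} we keep the assumptions of Theorem~\ref{thm:1}. For a large parameter $P$ put
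\[
z:=P^{1/n^4},\qquad \alpha:=\frac{\log z}{\log P^d}=\frac1{dn^4},\qquad L:=2+\log\frac1\alpha,\qquad R_0:=45L\Delta_0 .
\]
If $C$ is large enough, then \eqref{eq:n} implies
\begin{equation}\label{eq:R}
n\geq R_0+2^{d-1}(d-1)R_0(R_0+5).
\end{equation}

Fix a box $\cR\subset\R^n$ with sides of length at most $1$. Let $I\subset\{1,\dots,r\}$ satisfy $R:=\#I+1\leq R_0$, and write $\mathbf f_I=(f_i)_{i\in I}$ and $\mathbf g=(f_0,\mathbf f_I)$. Push Lebesgue measure on $\cR$ forward by $\mathbf g$, and let $\sigma_{I,\infty}(\boldsymbol\mu)$ be its density at $(0,\boldsymbol\mu)$. Given a residue class $\mathbf a\bmod q$, define $\sigma_{I,p}(\m)$ in the same way from the Haar probability measure of $\Z_p^n$, restricted to $\mathbf a+q\Z_p^n$.

\begin{lemma}\label{lem:birch}
These densities exist and are continuous. For $p\nmid q$ we have $\sigma_{I,p}=1+O(p^{-2})$ on $\Z_p^I$. Uniformly in $q\leq P^{1/2}$, $\mathbf a$ and $\m\in\Z^I$, the number of $\x\in\Z^n\cap P\cR$ with $\x\equiv\mathbf a\bmod q$ and $\mathbf g(\x)=(0,\m)$ is
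\[
P^{n-Rd}\Big(\sigma_{I,\infty}(P^{-d}\m)\prod_p\sigma_{I,p}(\m)+O(qP^{-1/n})\Big).
\]
\end{lemma}

\begin{proof}
We follow~\cite{Birch}, keeping track of $q$. The cone on which the Jacobian of $\mathbf g$ has rank less than $R$ meets $\mathbf g=\mathbf0$ only at the origin, so its dimension is at most $R$. By \eqref{eq:R},
\[
\frac{n-R}{2^{d-1}R(d-1)}\geq R+5 .
\]
Let $\mathfrak M(Q)$ be the set of $\boldsymbol\xi\in(\R/\Z)^R$ such that $2|u\boldsymbol\xi-\mathbf b|\leq QP^{-d}$ for some $u\leq Q$ and $\mathbf b$ with $\gcd(u,\mathbf b)=1$. Its measure is $O(Q^{R+1}P^{-Rd})$.

Let $T(\boldsymbol\xi)$ be the sum of $\e(\boldsymbol\xi\cdot\mathbf g(\x))$ over $\x\in P\cR$ with $\x\equiv\mathbf a\bmod q$. By additive characters, $|T(\boldsymbol\xi)|$ is at most the maximal modulus of the unrestricted sums twisted by a linear phase. Weyl differencing removes such a phase. Hence~\cite[Lem.4.3]{Birch} gives, uniformly in $q$ and $\mathbf a$,
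\[
T(\boldsymbol\xi)\ll_\varepsilon P^{n+\varepsilon}Q^{-R-5}\qquad(\boldsymbol\xi\notin\mathfrak M(Q),\ Q\leq P^{R(d-1)}).
\]
For the same reason,~\cite[Lem.5.2, Lem.5.4]{Birch} give
\begin{equation}\label{eq:decay}
\int_{\cR}\e(\boldsymbol\gamma\cdot\mathbf g(\x))\,\mathrm d\x\ll(1+|\boldsymbol\gamma|)^{-R-4},\qquad
\frac1{(qu)^n}\sum_{\substack{\x\bmod qu\\ \x\equiv\mathbf a\bmod q}}\e\Big(\frac{\mathbf b\cdot\mathbf g(\x)}u\Big)\ll u^{-R-4}.
\end{equation}
The pushed forward measures therefore have integrable Fourier transforms. The first two assertions follow by Fourier inversion.

Take $Q_0=P^{1/(2R+4)}$. By dyadic decomposition, the complement of $\mathfrak M(Q_0)$ contributes $O(P^{n-Rd}Q_0^{-1})$ to $\int T(\boldsymbol\xi)\e(-\boldsymbol\xi\cdot(0,\m))\,\mathrm d\boldsymbol\xi$. On $\mathfrak M(Q_0)$, split $\x$ into classes modulo $qu$ and replace each sum by an integral. This changes $T$ by $O(qQ_0P^{n-1})$, and so changes the integral by $O(qQ_0^{R+2}P^{n-Rd-1})$. By \eqref{eq:decay}, completing the singular series and the singular integral costs $O(P^{n-Rd}Q_0^{-1})$. Since $2R+4\leq n$, the lemma follows.
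\end{proof}

All these densities are continuous and compactly supported. Hence, for $I'\subset I$ and every place $v$,
\begin{equation}\label{eq:fubini}
\int\sigma_{I,v}(\m)\prod_{i\in I\setminus I'}\mathrm dm_i=\sigma_{I',v}\big((m_i)_{i\in I'}\big).
\end{equation}

We now sieve the forms outside $I$. Fix $w$ large in terms of all the data, including $r$. Fix a modulus $W$ whose prime factors are exactly the primes $p\leq w$, and a class $\x_0\bmod W$. With the densities attached to this class, put
\[
\omega_I(\m):=\sigma_{I,\infty}(P^{-d}\m)\prod_{p\leq w}\sigma_{I,p}(\m),\qquad
V_i(y):=\prod_{\substack{w<p<y\\p\in\cP_i}}\Big(1-\frac1p\Big).
\]

\begin{lemma}\label{lem:fibre}
Assume that $R+2\leq R_0$. Consider the $\x\in\Z^n\cap P\cR$ with $\x\equiv\x_0\bmod W$ and $\mathbf g(\x)=(0,\m)$, such that for each $l\notin I$ no prime of $\cP_l\cap(w,z)$ divides $f_l(\x)$. Uniformly in $\m$, their number is
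\[
(1+\vartheta)\,P^{n-Rd}\,\omega_I(\m)\prod_{l\notin I}V_l(z)+O\big(P^{n-Rd-1/(2n)}\big),\qquad|\vartheta|\leq e^{-n/2}.
\]
\end{lemma}

\begin{proof}
For $p>w$, let $\Omega_p$ be the set of classes $\x\bmod p$ such that $p\mid f_l(\x)$ for some $l\notin I$ with $p\in\cP_l$. Let $g(p)$ be the proportion of $\sigma_{I,p}(\m)$ that comes from $\Omega_p$.

Apply Lemma~\ref{lem:birch} and \eqref{eq:fubini} to $I\cup\{l\}$ and to $I\cup\{l,l'\}$. The condition $p\mid f_l$ accounts for a proportion $1/p+O(p^{-2})$, and two such conditions together account for $O(p^{-2})$. Therefore, uniformly in $\m$,
\begin{equation}\label{eq:g}
g(p)=\frac{\#\{l\notin I:p\in\cP_l\}}p+O(p^{-2}).
\end{equation}
As $w$ is large, the hypothesis of \eqref{eq:FL} holds with $\kappa=\Delta_0$. Moreover,
\[
V_g(z)\prod_{p>w}\sigma_{I,p}(\m)=(1+O(1/w))\prod_{l\notin I}V_l(z),
\]
with an implied constant independent of $w$.

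For square-free $q$ coprime to $W$, the condition that $\x\in\Omega_p$ for all $p\mid q$ selects at most $q^n$ classes modulo $qW$. Lemma~\ref{lem:birch} thus gives $r_q\ll q^{n+1}P^{n-Rd-1/n}$. We apply \eqref{eq:FL} with $s=n$. The remainder is acceptable because $z^{n(n+2)}\leq P^{1/(2n)}$. The relative error is at most $2^{10}e^{9\Delta_0-n}+O(1/w)\leq e^{-n/2}$.
\end{proof}

\section{Integers without small bad prime factors}\label{s:integers}

Let $M$ be the compositum of the Galois closures of the $K_j$. We assume that $w$ exceeds all primes ramified in $M$. Let $W_0$ be the product of the primes $p\leq w$, multiplied by the conductor of the maximal abelian subfield of $M$. In this section $q$ is any fixed multiple of $W_0$ with no prime factor above $w$.

Among the positive integers coprime to $W_0$, let $\cG_i$ be the set of those with no prime factor in $\cP_i$. Let $\cE_i$ be the set of those that have a prime factor in $\cP_i$, but no such factor below $z$.

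\begin{lemma}\label{lem:good}
There is $\gamma_i>0$, independent of $q$, such that for every $a\equiv1\bmod W_0$,
\[
\#\{m\in\cG_i:m\leq y,\ m\equiv a\bmod q\}\sim\gamma_i\,\frac yq\,V_i(y)\qquad(y\to\infty).
\]
If $\kappa_i<1/2$, then this holds for every $a$ coprime to $q$, and $\gamma_i\leq1$.
\end{lemma}

\begin{proof}
Wirsing's theorem and Mertens' formula give
\[
\#\{m\in\cG_i:m\leq y\}\sim\frac{e^{\gamma\kappa_i}}{\Gamma(1-\kappa_i)}\,y\,V_i(y)\prod_{p\leq w}\Big(1-\frac1p\Big),
\]
where $\gamma$ is Euler's constant. The first factor is at most $1$, by convexity of $\log\Gamma$.

Let $\chi$ be a character modulo $q$, and let $\mu_\chi$ be the mean of $\chi(p)\mathbf1_{p\notin\cP_i}$ over the primes. The Selberg--Delange method for Frobenian multiplicative functions, as in~\cite[\S2]{LM}, gives
\[
\sum_{m\in\cG_i,\ m\leq y}\chi(m)\ll y(\log y)^{\Re\mu_\chi-1}.
\]
By Chebotarev's theorem we have $\Re\mu_\chi<1-\kappa_i$, unless $\chi$ is identically $1$ on $\cG_i$. A character of the latter kind is trivial on the primes that split in $M$, so it is a character of $\mathrm{Gal}(M/\Q)$. Hence the number of these characters does not depend on $q$, and they equal $1$ at every $a\equiv1\bmod W_0$. If one of them is non-trivial, then $\kappa_i\geq1/2$. Orthogonality completes the proof.
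\end{proof}

Call the index $i$ \emph{light} if $\kappa_i\leq1/(10L)$, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:exc}
For each light $i$ there is $\beta_i\in[0,3\kappa_iL]$ with the following property. If $c>0$ is fixed, $y=cP^d$ and $\gcd(a,q)=1$, then as $P\to\infty$,
\[
\#\{m\in\cE_i:m\leq y,\ m\equiv a\bmod q\}=(\beta_i+o(1))\,\frac yq\,V_i(z).
\]
\end{lemma}

\begin{proof}
Put $\kappa=\kappa_i$. Each $m\in\cE_i$ is uniquely $bm'$, where $m'\in\cG_i$ and $b$ is a product of $h\geq1$ primes from $\cP_i\cap[z,\infty)$. Note that $h$ is bounded.

Fix a small $\tau>0$. There are $O(Z/\log P)$ values of $b$ in $(Z,2Z]$. By Lemma~\ref{lem:good}, the terms with $b>y^{1-\tau}$ therefore contribute
\[
\ll\frac y{\log P}\sum_{1\leq j\ll\tau\log y}j^{-\kappa}\ll\tau^{1/2}yV_i(z).
\]
For the remaining $b$, we apply Lemma~\ref{lem:good} to $m'\equiv a/b\bmod q$ and use $V_i(y/b)\sim V_i(z)(\log z/\log(y/b))^\kappa$. Summing over the prime factors of $b$ by Chebotarev's theorem and letting $\tau\to0$, we obtain the asymptotic with
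\[
\beta_i=\gamma_i\alpha^\kappa\sum_{h\geq1}\frac{\kappa^h}{h!}\int_{\substack{u_1,\dots,u_h\geq\alpha\\u_1+\dots+u_h\leq1}}(1-u_1-\dots-u_h)^{-\kappa}\,\frac{\mathrm du_1\cdots\mathrm du_h}{u_1\cdots u_h}.
\]
For $\alpha\leq v\leq1$, splitting the range at $v/2$ shows that
\[
\alpha^\kappa\int_\alpha^v(v-u)^{-\kappa}\,\frac{\mathrm du}u\leq\Big(\frac{2\alpha}v\Big)^\kappa\Big(\log\frac1\alpha+2\Big)\leq2L .
\]
Each of the other $h-1$ integrations contributes at most $L$. Hence $\beta_i\leq2(e^{\kappa L}-1)\leq3\kappa L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{s:proof1}

\subsection{The upper bound}
Let $p>w$ lie in $\cP_i$. If $p\,\|\,f_i(\x)$ and $p$ divides no other $f_l(\x)$ with $l\geq1$, then \eqref{eq:family} has no solution over $\Q_p$. As in \eqref{eq:g}, the classes modulo $p^2$ excluded in this way have relative density $\#\{i:p\in\cP_i\}/p+O(p^{-2})$ on $f_0=0$.

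Cover $[-1,1]^n$ by boxes, and apply Lemma~\ref{lem:birch} with $I=\varnothing$ together with \eqref{eq:FL} with $s=n$. The remainder is acceptable because $z^{n(2n+3)}\leq P^{1/(2n)}$. We obtain
\begin{equation}\label{eq:upper}
\Nloc(\phi,t)\ll t^{n-d}(\log2t)^{-\Delta}\qquad(t\geq1).
\end{equation}

\subsection{Independence in small groups}
Let $\x_0\in\Z^n$ represent a point of $B$ with $f_1\cdots f_r\neq0$ and an everywhere locally soluble fibre. Enlarge $w$ beyond the prime factors of all $f_i(\x_0)$, $i\geq1$. Take for $\cR$ a small box centred at $\x_0$, on which each of $f_1,\dots,f_r$ has constant non-zero sign. Choose $W$ so divisible that, for every $p\leq w$ and $\x\in\x_0+W\Z_p^n$, the ratios
\[
m_i(\x):=f_i(\x)/f_i(\x_0)
\]
lie in $1+W_0\Z_p$ and are local norms from every $K_j$.

Let $\cA$ be the set of $\x\in\Z^n\cap P\cR$ with $\x\equiv\x_0\bmod W$ and $f_0(\x)=0$. On $\cA$ the $m_i(\x)$ are positive integers. If $m_i(\x)\in\cG_i$ for all $i$, then the fibre over $\x$ is everywhere locally soluble. At infinity and at $p\leq w$ this is inherited from $\x_0$. At $p>w$, for each $j$, either the right side of \eqref{eq:family} is a unit or $p$ is not bad for $K_j$.

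Let $H$ be the set of heavy indices, so that $\#H\leq10L\Delta_0$. Put $\lambda:=3L\Delta_0$, and let $k$ be the least odd integer with $k+1\geq10\lambda$. For a set $J$ of light indices, let $N(J)$ be the number of $\x\in\cA$ such that
\[
m_i(\x)\in\cG_i\ \ (i\in H),\qquad m_j(\x)\in\cE_j\ \ (j\in J),\qquad m_l(\x)\in\cG_l\cup\cE_l\ \ (l\notin H\cup J).
\]

\begin{lemma}\label{lem:indep}
There is a quantity $\mathcal N\asymp P^{n-d}(\log P)^{-\Delta}$, independent of $J$, such that for $\#J\leq k$,
\[
N(J)=\mathcal N\Big((1+\vartheta_J)\prod_{j\in J}\beta_j+o(1)\Big),\qquad|\vartheta_J|\leq e^{-n/2}.
\]
\end{lemma}

\begin{proof}
Let $I=H\cup J$. Then $\#I+3\leq40L\Delta_0+4\leq R_0$, so Lemma~\ref{lem:fibre} applies. We sum it over the vectors $\m\ll P^d$ whose $i$-th entry lies in $f_i(\x_0)\cG_i$ for $i\in H$, and in $f_i(\x_0)\cE_i$ for $i\in J$. Since $\omega_I\geq0$, we get
\[
N(J)=(1+\vartheta_J)\,P^{n-d-d\#I}\prod_{l\notin I}V_l(z)\sum_{\m}\omega_I(\m)+O(P^{n-d-1/(2n)}).
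\]

Map the $i$-th entry $m$ to $(P^{-d}m,m)\in\R\times\prod_{p\leq w}\Q_p$, and give it mass $P^{-d}V_i(z)^{-1}$. Restrict the resulting measure to
\[
U_i:=f_i(\x_0)\cdot\Big(\R_{>0}\times\prod_{p\leq w}(1+W_0\Z_p)\Big).
\]
By Lemmas~\ref{lem:good} and~\ref{lem:exc}, it converges vaguely to Haar measure multiplied by $\gamma_i\alpha^{\kappa_i}$ if $i\in H$, and by $\beta_i$ if $i\in J$. Here we use that multiplication by $f_i(\x_0)$ preserves Haar measure, by the product formula.

The function $\sigma_{I,\infty}\prod_{p\leq w}\sigma_{I,p}$ is continuous, with compact support in $\prod_{i\in I}U_i$. Its integral is $\omega_\varnothing$, by \eqref{eq:fubini}. This proves the formula with
\[
\mathcal N=\omega_\varnothing\,P^{n-d}\prod_{i\in H}\gamma_i\alpha^{\kappa_i}\prod_{i=1}^rV_i(z).
\]
Finally, $\omega_\varnothing>0$ because $\x_0$ is a non-singular zero of $f_0$.
\end{proof}

It is essential that $\vartheta_J$ is a \emph{relative} error, since the number of sets $J$ is not bounded in terms of $n$.

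\subsection{The lower bound}
Let $N^*$ be the number of $\x\in\cA$ with $m_i(\x)\in\cG_i$ for all $i$. As $k$ is odd, the Bonferroni inequality gives
\[
N^*\geq\sum_{\#J\leq k}(-1)^{\#J}N(J).
\]
By Lemma~\ref{lem:exc} we have $\beta_j\leq1/2$ and $\sum_j\beta_j\leq\lambda$. The Bonferroni inequality of order $k+1$, applied to independent events of probabilities $\beta_j$, yields
\[
\sum_{\#J\leq k}(-1)^{\#J}\prod_{j\in J}\beta_j\geq\prod_j(1-\beta_j)-\frac{\lambda^{k+1}}{(k+1)!}\geq e^{-2\lambda}-e^{-10\lambda}.
\]
We also have $\sum_J\prod_{j\in J}\beta_j\leq e^\lambda$. Lemma~\ref{lem:indep} now shows that
\[
N^*\geq\mathcal N\big(e^{-2\lambda}-e^{-10\lambda}-e^{\lambda-n/2}-o(1)\big)\gg\frac{P^{n-d}}{(\log P)^\Delta},
\]
because $n\geq R_0=15\lambda$ and $\lambda\geq6$.

It remains to pass to projective points. A vector in $\cA$ whose entries have greatest common divisor $g$ gives a point of height at most $c_2P/g$, for a constant $c_2$. By \eqref{eq:upper}, for every $g_0\geq1$,
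\[
N^*\leq2\sum_{g\geq1}\Nloc(\phi,c_2P/g)\leq2g_0\,\Nloc(\phi,c_2P)+O\Big(\frac{P^{n-d}}{g_0(\log P)^\Delta}\Big).
\]
Taking $g_0$ to be a large constant completes the proof.\qed

\section{Sieving on the projective line}\label{s:line}

We begin afresh with the notation. Let $F_1,\dots,F_r\in\Z[x_1,x_2]$ be pairwise non-proportional irreducible forms of degree at most $3$, none divisible by $x_2$, and let $F=F_1\cdots F_r$. Let $\theta_i$ be a root of $F_i(T,1)$ and put $E_i=\Q(\theta_i)$. For each $i$ fix a finite Galois extension $M_i/E_i$ with group $\Gamma_i$, and a conjugation-stable subset $C_i\subset\Gamma_i$. Define $\kappa_i$ and $\kappa_i^{\ab}$ from $(\Gamma_i,C_i)$ as in the introduction, and let $\kappa=\sum_i\kappa_i$.

Let $S_0$ consist of $\infty$, the primes ramified in some $M_i$, and the primes dividing the leading coefficient or the discriminant of $F(T,1)$. For $p\notin S_0$, each root of $F(T,1)$ modulo $p$ belongs to exactly one $F_i$ and corresponds to a prime of $E_i$ of degree one. We call the root, and this prime, \emph{bad} if its Frobenius lies in $C_i$, and \emph{good} otherwise. The number $\rho(p)$ of bad roots has mean $\kappa$.

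\begin{proposition}\label{prop}
For $0<\kappa_0<1/2$ there is $c(\kappa_0)>0$ with the following property. Assume that $\kappa\leq\kappa_0$ and $\sum_{\deg F_i=3}\kappa_i^{\ab}\leq c(\kappa_0)$. Let $S\supset S_0$ be finite, and let $U_v\subset\P^1(\Q_v)$ be non-empty and open for $v\in S$. Then, for large $t$, there are $\gg t^2(\log t)^{-\kappa}$ points of $\P^1(\Q)$ of height at most $t$ that lie in every $U_v$ and do not reduce to a bad root modulo any $p\notin S$.
\end{proposition}

Fix $w$ large in terms of $S$ and the data above. Choose a modulus $W$ whose prime factors are the primes $p\leq w$, a class $\x_0\bmod W$ that is non-zero modulo each of them, and a closed box $\cR\subset\R^2$ on which $F\neq0$. Put
\[
\cA:=\{\x\in\Z^2\cap P\cR:\ \x\equiv\x_0\bmod W,\ \gcd(x_1,x_2)=1\}.
\]
We make these choices so that the following hold for all $\x,\x'\in\cA$.
\begin{itemize}
\item The point $(x_1:x_2)$ lies in $U_v$ for $v\in S$, and reduces to $(1:0)$ modulo the other primes $p\leq w$.
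\item The ratio $(x_1-\theta_ix_2)/(x_1'-\theta_ix_2')$ is totally positive. At each place above a prime $p\leq w$ it is a unit and a local norm from $M_i$.
\end{itemize}
Let $\mathfrak I_i(\x)$ be the part of the ideal $(x_1-\theta_ix_2)$ that is prime to $W$. By Artin reciprocity,
\begin{equation}\label{eq:artin}
\text{the Artin symbol of $\mathfrak I_i(\x)$ in $\Gamma_i^{\ab}$ is the same for all $\x\in\cA$.}
\end{equation}

\subsection{The level of distribution}
For $q$ coprime to $W$ and a root $\nu$ of $F(T,1)$ modulo $q$, let
\[
\Lambda(q,\nu):=\{\x\in\Z^2:x_1\equiv\nu x_2\bmod q\}.
\]
Let $q_{\mathrm{lin}}$ be the product of the prime powers $p^e\,\|\,q$ at which $\nu$ is a root of a linear $F_i$. Define $r(q,\nu)$ by
\[
\#(\cA\cap\Lambda(q,\nu))=\frac{Y}{\psi(q)}+r(q,\nu),
\]
where
\[
\psi(q):=q\prod_{p\mid q}\Big(1+\frac1p\Big),\qquad Y:=\frac{\mathrm{vol}(\cR)P^2}{W^2}\prod_{p>w}\Big(1-\frac1{p^2}\Big).
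\]
The next lemma adapts an argument of Daniel~\cite{Daniel}.

\begin{lemma}\label{lem:level}
For $Q\leq P^2$ and $\varepsilon>0$ we have
\[
\sum_{\substack{(q,\nu)\\q\,q_{\mathrm{lin}}\leq Q}}|r(q,\nu)|\ll_\varepsilon P^{1+\varepsilon}Q^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_1$ be the first minimum of $\Lambda=\Lambda(q,\nu)$. We detect primitivity by summing $\mu(e)$ over the common divisors $e\ll P$ of $x_1,x_2$, which are coprime to $W$. The lattice $\Lambda\cap e\Z^2$ has index $e^2q/\gcd(e,q)$, and its first minimum is at least $e\lambda_1/\gcd(e,q)$.

The number of its points in $P\cR$ and in the class $\x_0\bmod W$ differs from the expected value by $O(P\gcd(e,q)/(e\lambda_1))$. No term $O(1)$ is needed: if the first minimum is much larger than $P$, then there are no such points, because $\mathbf0\notin\cR$. Summing over $e$ and completing the main term gives $r(q,\nu)\ll P^{1+\varepsilon}/\lambda_1$.

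It remains to show that $\sum1/\lambda_1\ll Q^{1/2+\varepsilon}$. A shortest vector $\mathbf v$ of $\Lambda$ satisfies $|\mathbf v|\ll Q^{1/2}$ and $q\mid F(\mathbf v)$. Each $\mathbf v$ with $F(\mathbf v)\neq0$ arises from $O(Q^\varepsilon)$ pairs $(q,\nu)$, so these vectors contribute $O(Q^{1/2+\varepsilon})$.

If $F(\mathbf v)=0$, then $\mathbf v$ is a multiple of a primitive zero of a linear $F_i$. The multiplier is divisible by $q':=q/q_{\mathrm{lin}}$, so $\lambda_1\geq q'$. As $q_{\mathrm{lin}}\leq Q^{1/2}$, these pairs contribute $\ll Q^{1/2+\varepsilon}\sum_{q'\leq Q}1/q'$.
\end{proof}

\subsection{Sifting almost up to the number of points}
Put $V(y):=\prod_{w<p<y}(1-\rho(p)/(p+1))$, and fix $0<\varepsilon<10^{-3}$. Call a root \emph{linear} if it belongs to a linear $F_i$. Let $\cS$ be the set of $\x\in\cA$ that reduce
\begin{itemize}
\item to no linear bad root modulo any prime $w<p\leq P^{1-\varepsilon}$, and
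\item to no non-linear bad root modulo any prime $w<p\leq P^{2-2\varepsilon}$.
\end{itemize}

\begin{lemma}\label{lem:lower}
We have $\#\cS\geq(c_1(\kappa_0)-o(1))\,YV(P^2)$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:level} a linear root modulo $p$ costs $p^2$, whereas a non-linear root costs $p$. We therefore treat the two kinds as independent sifting conditions of different sizes.

Let $a_p$ and $b_p$ be the numbers of linear and of non-linear bad roots, each divided by $p+1$. Put $\alpha_p=a_p/(1-b_p)$. Toss independent coins, one for each $p>w$, showing heads with probability $\alpha_p$. Let $\mathsf B_p$ be the event that $\x$ reduces to a non-linear bad root. Let $\mathsf A_p$ be the event that either $\x$ reduces to a linear bad root, or $\mathsf B_p$ occurs and the coin shows heads.

For $\x$ uniform on $\P^1(\F_p)$, the event $\mathsf A_p$ has probability $a_p+b_p\alpha_p=\alpha_p$, and $\mathsf A_p\cap\mathsf B_p$ has probability $\alpha_pb_p$. The two events are thus independent, and $(1-\alpha_p)(1-b_p)=1-\rho(p)/(p+1)$.

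Next we label the events by distinct primes. Let $p_j$ be the $j$-th prime. For $p=p_j$, give $\mathsf B_p$ the label $p_{2j}$, and give $\mathsf A_p$ the label $p_{2(j+\pi(p^2))+1}$. The first label lies between $p$ and $O(p)$, the second between $p^2$ and $O(p^2)$. Let $g(\ell)$ be the probability of the event with label $\ell$. Squaring changes $\log\log p$ only by a constant, so
\[
\sum_{\ell<y}g(\ell)=\kappa\log\log y+\mathrm{const}+O(1/\log y).
\]
Hence the hypothesis of \eqref{eq:Rosser} holds in dimension $\kappa_0$.

Take $z=P^{2-3\varepsilon/2}$ and $Q=P^{2-\varepsilon}$. Let $a_N$ be the expected number of $\x\in\cA$ for which $N$ is the product of the labels below $z$ of the events that occur. Let $u$ be a square-free product of such labels, and let $q$ be the product of the distinct underlying primes. Then $\sum_{u\mid N}a_N$ is a combination, with coefficients in $[0,1]$, of the numbers $\#(\cA\cap\Lambda(q,\nu))$. Only roots $\nu$ with $q\,q_{\mathrm{lin}}\leq u$ appear, and the main terms add up to $Yg(u)$.

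Each $q$ arises from $O_\eta(q^\eta)$ values of $u$, for any $\eta>0$. Lemma~\ref{lem:level} therefore bounds the remainder in \eqref{eq:Rosser} by $O(P^{2-\varepsilon/4})$. Finally, $V_g(z)\geq V(P^2)$, and for large $P$ every $\x$ that survives the sieve lies in $\cS$.
\end{proof}

\subsection{Removing the remaining bad primes}
Let $T_i$ be the number of $\x\in\cS$ that reduce to a bad root of $F_i$ modulo some $p>w$. We bound it by the switching principle of Iwaniec and Chen.

\begin{lemma}\label{lem:switch}
There is an absolute constant $C_0$ such that
\[
\frac{T_i}{YV(P^2)}\leq o(1)+
\begin{cases}C_0\,\varepsilon^{1/2},&\text{if }\deg F_i\leq2,\\ C_0\,\kappa_i^{\ab},&\text{if }\deg F_i=3.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $A=P^{3\varepsilon}$ if $\deg F_i\leq2$, and $A=P^{3/2}$ otherwise. Put $y=P^{1/200}$. If $\x$ is counted by $T_i$, then $\mathfrak I_i(\x)=\fa\fp$, where $\fp$ is bad and its norm exceeds the relevant bound in the definition of $\cS$. For large $P$ it follows that $a:=\mathrm N\fa\leq A$. Consequently all prime factors of $\fa$ are good.

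Since $\x$ is primitive, the distinct prime factors of $\fa$ have degree one and lie over distinct primes $p>w$. Call an ideal \emph{admissible} if its prime factors are good and have this property. An admissible ideal corresponds to a root $\nu$ of $F_i$ modulo $a$, and it divides $\mathfrak I_i(\x)$ exactly when $\x\in\Lambda(a,\nu)$.

Fix $\fa$, and let $\rho_i^+(p)\leq3$ be the number of good roots of $F_i$; its mean is $1-\kappa_i$. Modulo a prime $w<p<y$ with $p\nmid a$, our vector $\x$ avoids all bad roots and all roots of $F_i$. These have density
\[
g(p)=\frac{\rho(p)+\rho_i^+(p)}{p+1}.
\]
As $w$ is large, we may apply \eqref{eq:FL} to $\cA\cap\Lambda(a,\nu)$ in dimension $2$, with $s=20$. Every modulus that arises satisfies $q\,q_{\mathrm{lin}}\leq P^{17/10}$. By Lemma~\ref{lem:level}, the remainders summed over $\fa$ are $O(P^{19/10})$. Hence
\begin{equation}\label{eq:T}
T_i\ll YV(y)\exp\Big(-\sum_{w<p<y}\frac{\rho^+_i(p)}p\Big)\sum_{\fa}h(\fa)+O(P^{19/10}),
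\end{equation}
where $h(\fa):=\psi(a)^{-1}\prod_{p\mid a}(1-g(p))^{-1}$. Here and in the rest of the proof the constants in $\ll$ are absolute.

By \eqref{eq:artin}, the sum may be restricted to admissible $\fa$ of norm at most $A$ whose Artin symbol lies in a fixed subset of $\Gamma_i^{\ab}$ of density $\kappa_i^{\ab}$. Let $\sigma=1/\log A$. For a character $\chi$ of $\Gamma_i^{\ab}$ put
\[
Z(\chi):=\sum_{\fa\text{ admissible}}\frac{h(\fa)\chi(\fa)}{\mathrm N\fa^{\sigma}}.
\]
The Euler product shows, for large $w$ and with absolute constants, that
\[
|Z(\chi)|\asymp\exp\Big(\sum_{\substack{\fp\text{ good}\\ \mathrm N\fp>w}}\frac{\Re\chi(\fp)}{\mathrm N\fp^{1+\sigma}}\Big).
\]
If $\chi\neq1$, then the good primes with $\chi(\fp)\neq1$ have density at least $1/2-\kappa_i>0$. Thus $Z(\chi)=o(Z(1))$ as $P\to\infty$. Rankin's trick and orthogonality now bound the sum in \eqref{eq:T} by
\[
e\,(\kappa_i^{\ab}+o(1))\,Z(1)\ll(\kappa_i^{\ab}+o(1))\exp\Big(\sum_{w<p\leq A}\frac{\rho_i^+(p)}p\Big).
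\]
Since $V(y)\sim400^{\kappa}V(P^2)$, we conclude that
\[
\frac{T_i}{YV(P^2)}\ll\kappa_i^{\ab}\Big(\frac{\log A}{\log y}\Big)^{1-\kappa_i}+o(1).
\]
The ratio of logarithms is $600\varepsilon<1$ if $\deg F_i\leq2$, and is $300$ otherwise. As $\kappa_i<1/2$ and $\kappa_i^{\ab}\leq1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Take $c(\kappa_0)=c_1(\kappa_0)/(4C_0)$, and choose $\varepsilon$ with $r\varepsilon^{1/2}\leq c(\kappa_0)$. By Lemmas~\ref{lem:lower} and~\ref{lem:switch},
\[
\#\cS-\sum_iT_i\geq\Big(\frac{c_1(\kappa_0)}2-o(1)\Big)YV(P^2)\gg\frac{P^2}{(\log P)^\kappa}.
\]
The remaining vectors are primitive and of size $O(P)$. They give points with all the required properties.
\end{proof}

\section{The Hasse principle and weak approximation}

\subsection{Proof of Theorem~\ref{thm:2}}
Only finitely many fibres of $\phi$ fail to be smooth and geometrically integral. After a change of variables in $\mathrm{SL}_2(\Z)$, none of them lies over $\infty$. Apply the construction of \S\ref{s:line} to the closed points $D$ with $\kappa_D>0$ and to the pairs $(\Gamma_D,C_D)$. Then $\kappa=\Delta(\phi)$.

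We claim that, after enlarging $S_0$, the fibre over $b\in\P^1(\Q_p)$ has a $\Q_p$-point whenever $p\notin S_0$ and $b$ does not reduce to a bad root. To see this, spread $\phi$ out to a flat projective morphism over the ring of $S_0$-integers. Also spread out the geometric components of the smooth locus of each of the finitely many exceptional fibres.

If $b$ reduces to none of the exceptional points, then its special fibre is smooth and geometrically integral. Otherwise $b$ reduces to a degree one prime of some exceptional $D$, whose Frobenius lies outside $C_D$. This Frobenius fixes a component of the smooth locus. In both cases the special fibre contains a smooth geometrically integral open subscheme over $\F_p$, and it varies in a bounded family. The Lang--Weil estimates give it an $\F_p$-point for large $p$, and Hensel's lemma proves the claim.

Now suppose that $X$ is everywhere locally soluble. Let $S\supset S_0$ be finite, and let $O_v\subset X(\Q_v)$ be non-empty and open for $v\in S$. By the implicit function theorem, $\phi(O_v)$ contains a non-empty open set $U_v$ over which the fibres are smooth. Proposition~\ref{prop} and the claim provide $\gg t^2(\log t)^{-\Delta(\phi)}$ points of height at most $t$ whose fibres are smooth, everywhere locally soluble, and meet each $O_v$. Together with \eqref{eq:LS}, this proves (1).

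A thin subset of $\P^1(\Q)$ has $O(t)$ points of height at most $t$, by~\cite[\S9.7]{SerreMW}. Under the hypothesis of (2), one of the fibres just found therefore satisfies the Hasse principle and weak approximation. It has a rational point lying in every $O_v$, which proves (2).\qed

\subsection{Proof of Corollary~\ref{cor}}
Let $\widetilde K$ be the Galois closure of $K$. Consider the $r+1$ closed points given by the factors of $G$ and by $\infty$, and choose a coordinate in which all of them are finite. For the point with residue field $E_i$, take $M_i=\widetilde KE_i$. Then $\Gamma_i$ is a subgroup of $\mathrm{Gal}(\widetilde K/\Q)\subset S_m$ of index at most $[E_i:\Q]$. Let $C_i$ consist of its elements whose cycle lengths have a common factor greater than $1$.

Let $p$ be large, and let $T\in\Q$ satisfy $G(T)\neq0$ and not reduce to a bad root. Then either $G(T)$ is a $p$-adic unit, or $p$ is not bad for $K$. In both cases $G(T)$ is a local norm at $p$.

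Torsors under the norm one torus of $K/\Q$ satisfy the Hasse principle and weak approximation when the Galois group is $S_m$~\cite{Vosk}, and when $m$ is prime~\cite[Prop.9.1]{CTS}. The argument of the previous subsection therefore applies, once we have checked the hypotheses of Proposition~\ref{prop}.

In case (1), let $\ell$ be a prime dividing $m$. The proportion of $S_m$ whose cycle lengths are all divisible by $\ell$ is the coefficient of $u^m$ in $(1-u^\ell)^{-1/\ell}$. It equals
\[
\prod_{j=1}^{m/\ell}\Big(1-\frac{1-1/\ell}j\Big)\leq\frac1\ell\prod_{j=2}^{m/\ell}\sqrt{\frac j{j+1}}\leq\frac1{\sqrt m}.
\]
Hence $\kappa\leq2(r+1)(\log_2m)/\sqrt m$, which is less than $1/2$ for large $m$. For prime $m$ the proportion is $1/m$, so $\kappa\leq2(r+1)/m$.

In case (2), the Galois group is $\F_m\rtimes\F_m^\times$, and each $C_i$ consists of translations. For $m>3$ the group $\Gamma_i$ contains all translations, and its quotient by them is abelian of order at least $(m-1)/3$. Thus $\kappa_i\leq\kappa_i^{\ab}\leq3/(m-1)$. Proposition~\ref{prop} applies with $\kappa_0=1/4$ as soon as
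\[
\frac{3(r+1)}{m-1}\leq\min\{1/4,\,c(1/4)\}.
\]
This completes the proof.\qed

\end{document}
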